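\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Limits of Gaussian Process Prediction\\ with Sparse Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tapering, compactly supported kernels and independent blocks all speed up Gaussian process prediction by putting zeros in the covariance matrix. We determine how accurate a working covariance with $s$ nonzero entries per row on average can be, optimizing over all positive definite matrices and all zero patterns. With noise variance $\sigma^2$, the mean squared error of the fitted values is at least $(1-o(1))\sigma^2/s$, whatever the sites and the true correlation. For a Mat\'ern field of smoothness $\nu$ observed at $n$ quasi-uniform sites in dimension $d$, the smallest error has order $1/\min(s,s_*)$, where $s_*=n^{2\nu/(2\nu+d)}$. Full efficiency is possible if and only if $s/s_*\to\infty$. Adding a low-rank component does not improve the order beyond what one of the two components achieves alone. The smallest Kullback--Leibler divergence from the true model, with or without noise, is
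\[
\frac{n}{2s}\log\frac{1}{\sigma^2/s+(s/n)^{2\nu/d}},
\]
up to a factor $1+o(1)$ for $\nu<1$ and up to a bounded factor for all $\nu$. One explicit compactly supported covariance attains these orders and gives asymptotically valid prediction intervals when $s/s_*\to\infty$. We also treat random designs and kernel ridge regression.
\end{abstract}

\section{Introduction}

A Gaussian process (GP) model supplies both a best predictor and the distribution of its error, which explains its central place in spatial statistics and machine learning (Stein, 1999; Rasmussen and Williams, 2006). Both outputs require linear algebra with an $n\times n$ covariance matrix, and for large $n$ this matrix is usually replaced by a cheaper one.

One family of replacements makes the covariance matrix sparse. It includes covariance tapering (Furrer et al., 2006; Kaufman et al., 2008), spatially adaptive tapering (Bolin and Wallin, 2016), compactly supported models (Bevilacqua et al., 2019), and independent spatial blocks (Stein, 2013; Szab\'o et al., 2025). A second family uses low rank (Banerjee et al., 2008), and the full-scale approximation of Sang and Huang (2012) adds a sparse matrix to a low-rank one. A third family makes the precision matrix sparse instead (Vecchia, 1988; Lindgren et al., 2011).

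The statistical price of a sparse covariance has been studied one construction at a time. Xiang et al.\ (2026), our starting point, consider a field of Sobolev smoothness $m_0$ and a generalized Wendland working correlation of smoothness $m\ge m_0$ whose support shrinks with $n$. They show that the optimal prediction rate survives with $O(n^{2-(m-m_0)d/(2mm_0)})$ nonzero entries, and they leave uncertainty quantification and random designs open. Kassi et al.\ (2026) give necessary and sufficient conditions on the radius for a scheme that truncates the kernel matrix by distance and keeps the dense cross-covariances. Stein (2013, 2014) found that independent blocks often outperform tapering and low-rank approximations, using the Kullback--Leibler (KL) divergence in the second comparison. These results do not say whether another kernel or another zero pattern could do much better. We therefore ask: \emph{how accurate can any covariance matrix with a given number of nonzero entries be?}

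Our first contribution is a set of lower bounds that hold for every such matrix. Suppose the working matrix has $s$ nonzero entries per row on average. Its inverse is typically dense, so each fitted value uses all the data. Nevertheless, Theorem~\ref{thm:universal} shows that the fitted values are asymptotically no more accurate than a mean of $s$ observations. No geometry, stationarity or smoothness is assumed. Theorem~\ref{thm:frontier} extends the bound to sparse plus low-rank matrices and identifies the threshold for full efficiency. Theorem~\ref{thm:KL} gives the corresponding bound for the KL divergence, which also measures the quality of the predictive distributions.

Our second contribution is to attain these bounds. Theorem~\ref{thm:upper} gives a compactly supported working covariance whose integrated mean squared prediction error (MSPE) exceeds that of dense kriging by $O(1/s)$, and whose reported variance is correct to the same order. The optimal rate then needs only $O(n^{2-d/(2m_0)})$ nonzero entries, which is polynomially fewer than in Xiang et al.\ (2026) for every $m$. Any diverging multiple of this number gives full efficiency and valid intervals. For fields with $\nu=m_0-d/2<1$, including the exponential covariance, we also attain the exact constants in the lower bounds. The optimal matrices are then block diagonal, with smoothed block edges for the KL divergence. This gives a theoretical reason for the good performance of blocks observed by Stein.

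The lower bounds rest on one matrix inequality (Lemma~\ref{lem:scaling}). A sparse symmetric matrix either has a large principal submatrix of small norm, which causes bias, or has much of its spectrum away from zero, which causes variance. The proof uses a constrained form of the diagonal scaling of Sinkhorn (1964). Combining scaling with a Frobenius-norm count is an idea that Barak et al.\ (2011) used to bound ranks. The upper bounds combine a finite-range decomposition in the manner of Bauerschmidt (2013) with the partition-of-unity approximation of Babu\v{s}ka and Melenk (1997).

Section~\ref{sec:GP} defines the predictors and the new covariance. Section~\ref{sec:theory} states the main results, Section~\ref{sec:KRR} treats kernel ridge regression (KRR), and Section~\ref{sec:conclusion} discusses the scope of the results. All proofs are in Supplementary Sections~A--F. The paper is theoretical and reports no numerical experiments.

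\section{Gaussian Process Prediction with Sparse Working Covariances}\label{sec:GP}

We observe
\begin{equation}\label{eq:model}
y_i=Z(x_i)+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $Z$ is a centered GP with unit variance and the errors are independent $N(0,\sigma^2)$ variables, independent of $Z$. Let $\Sigma$ be the covariance matrix of $(Z(x_i))_i$, let $A_*=\Sigma+\sigma^2I$, and let $v_*(x)=\operatorname{Var}(Z(x)\mid y)$ be the MSPE of dense kriging with the true model.

A working model consists of a positive semidefinite kernel $\Phi$ and a nugget $\rho>0$. Write $K=(\Phi(x_i,x_j))_{ij}$, $A=K+\rho I$ and $r(x)=(\Phi(x,x_i))_i$. The predictor and its reported variance are
\begin{equation}\label{eq:predictor}
\hat f(x)=r(x)^\top A^{-1}y,\qquad v(x)=\Phi(x,x)-r(x)^\top A^{-1}r(x).
\end{equation}
Its actual MSPE under \eqref{eq:model} is $M(x)=\EE\{\hat f(x)-Z(x)\}^2$. We call an $n\times n$ matrix \emph{$s$-sparse} if it has at most $ns$ nonzero entries. Working matrices may depend on $n$, on the sites and on the true covariance, but not on $y$.

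We measure accuracy by the average of $M$ over the sites, by its integral over the domain, and by
\[
\KL(A)=\tfrac12\{\tr(A^{-1}A_*)-n+\log\det A-\log\det A_*\},
\]
the divergence of $N(0,A)$ from the true law $N(0,A_*)$. By the chain rule, $\KL(A)$ is the total expected loss in logarithmic score when each observation is predicted from the preceding ones.

Two standard vectors of predictions have the common form
\begin{equation}\label{eq:form}
y-NA^{-1}y,\qquad N=\operatorname{diag}(N_1,\dots,N_n).
\end{equation}
The choice $N=\rho I$ gives the fitted values $\hat f(x_i)$. The choice $N_i=1/(A^{-1})_{ii}$ gives the leave-one-out predictions. In that case $N_i$ is the variance that the working model reports for the held-out observation $y_i$.

We now define the covariance used for the upper bounds. Suppose $Z$ has the Mat\'ern correlation
\begin{equation}\label{eq:matern}
\Psi(x)=\int_{\RR^d}e^{\mathrm{i}\omega^\top x}S(\omega)\,d\omega,\qquad
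S(\omega)=c_\Psi\langle\omega\rangle^{-2m_0},\qquad
\langle\omega\rangle=(\theta^2+\|\omega\|^2)^{1/2},
\end{equation}
with $\theta>0$ and $\nu=m_0-d/2>0$. Let $V$ be the self-convolution of a nonzero, nonnegative, radial $C^\infty$ function on $\RR^{d+1}$ supported in the ball of radius $1/2$. Its Fourier transform has the form $w(\|\xi\|)$ with $w\ge0$ and $w(0)>0$. For $0<\phi\le1$ put
\[
\chi(u)=\frac{\int_0^u t^{2m_0-1}w(t)\,dt}{\int_0^\infty t^{2m_0-1}w(t)\,dt},\qquad
S_\phi(\omega)=S(\omega)\chi(\phi\langle\omega\rangle).
\]
Let $\Psi_\phi$ be the covariance with spectral density $S_\phi$. It carries the part of the field at scales below $\phi$, and it vanishes at distances $\phi$ and beyond (Lemma~\ref{lem:range}).

The larger scales are represented by independent local polynomial trends. Fix $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb Z^d}\psi(\cdot-j)=1$. Let $\bar m=\lceil m_0\rceil$ and $\cJ=\{j\in\mathbb Z^d:\phi j\in(-\phi,1+\phi)^d\}$, and define
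\begin{equation}\label{eq:kernel}
\begin{gathered}
\Phi_\phi(x,x')=\Psi_\phi(x-x')+\sum_{j\in\cJ}\ \sum_{|\alpha|<\bar m}b_{j\alpha}(x)b_{j\alpha}(x'),\\
b_{j\alpha}(x)=\psi(x/\phi-j)\,(x/\phi-j)^\alpha .
\end{gathered}
\end{equation}
This kernel is continuous and nonstationary, and it vanishes when $\|x-x'\|_\infty\ge2\phi$.

Throughout, $c$ and $C$ are positive constants that may change between occurrences and do not depend on $n$, $s$, $\phi$ or the working model. We write $a\asymp b$ if $c\le a/b\le C$, and $a\sim b$ if $a/b\to1$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues, and $A_{UU}$ is the principal submatrix indexed by $U$.

\section{Theoretical Analysis}\label{sec:theory}

The first result needs no assumption on the sites or on the law of the signal.

\begin{theorem}\label{thm:universal}
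Let $y=f+\varepsilon$, where $f\in\RR^n$ is random or deterministic with $n^{-1}\sum_i\EE f_i^2\le1$, and $\varepsilon$ is independent of $f$ with mean zero and covariance $\sigma^2I$, $\sigma>0$. Let $A$ be positive definite and $s$-sparse, let $N$ be diagonal with all $N_i\ge\rho>0$, and put
\[
\cR=n^{-1}\EE\|y-NA^{-1}y-f\|^2 .
\]
For $\Gamma>0$, let $\gamma$ be the proportion of indices with $N_i\le\Gamma\rho\,\EE f_i^2$. Then
\begin{equation}\label{eq:universal}
\sigma^{-1}\sqrt{s\cR}+2\Gamma^{1/2}\cR^{1/4}\ge\gamma .
\end{equation}
In particular, under \eqref{eq:model} the fitted values of every working model with $s$-sparse $A$ satisfy
\begin{equation}\label{eq:sharpone}
\frac1n\sum_{i=1}^nM(x_i)\ge\frac{\sigma^2}{s}\Big\{1-4\Big(\frac{\sigma^2}{s}\Big)^{1/4}\Big\}.
\end{equation}
\end{theorem}

Applied to leave-one-out predictions, the theorem bounds the integrated MSPE under any random design.

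\begin{corollary}\label{cor:random}
Let $x_0,\dots,x_n$ be independent draws from any distribution, independent of $Z$ and the errors, and let $\sigma>0$. Let $\Phi$ and $\rho$ be nonrandom. Put
\[
s=1+n\PP\{\Phi(x_0,x_1)\ne0\},\qquad \cM=\EE M(x_0),\qquad \gamma=\PP\{v(x_0)\le(\Gamma-1)\rho\}.
\]
Then \eqref{eq:universal} holds with $\cM$ in place of $\cR$.
\end{corollary}

For example, suppose the reported variance of the signal at a new site is below the nugget with probability tending to one. Then $\cM\ge(1-o(1))\sigma^2/s$ as $s\to\infty$. Some condition of this kind is needed for held-out prediction; see Remark~\ref{rem:needed}.

For matching upper bounds we use the following setting.

\begin{assumption}\label{ass:matern}
The sites lie in $\Omega=[0,1]^d$, and $Z$ has the correlation \eqref{eq:matern}.
\end{assumption}

\begin{assumption}\label{ass:design}
The design is quasi-uniform: distinct sites are at least $cn^{-1/d}$ apart, and every point of $\Omega$ is within $Cn^{-1/d}$ of a site.
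\end{assumption}

The critical number of entries per row is
\[
s_*=n^{\nu/m_0}=n^{1-d/(2m_0)} .
\]

\begin{theorem}\label{thm:upper}
Suppose Assumptions~\ref{ass:matern} and~\ref{ass:design} hold and $\sigma>0$ is fixed. There is $c_0>0$ such that the following holds for all large $n$ and all $1\le s\le n$. Take $\Phi=\Phi_\phi$ with $\phi=c_0(s/n)^{1/d}$, and $\rho=\sigma^2$. Let $\mu$ be either Lebesgue measure on $\Omega$ or the empirical distribution of the sites. Then each row of $A$ has at most $s$ nonzero entries, and
\begin{equation}\label{eq:upper}
\int(M-v_*)\,d\mu+\int|M-v|\,d\mu\le\frac Cs,\qquad \int v_*\,d\mu\asymp\frac1{s_*}.
\end{equation}
If $s\ge s_*$ and $z$ is the standard normal $(1-a/2)$-quantile, then
\begin{equation}\label{eq:coverage}
\int\Big|\PP\big\{|Z(x)-\hat f(x)|\le z\sqrt{v(x)}\big\}-(1-a)\Big|\,d\mu(x)\le C\,\frac{s_*}{s}.
\end{equation}
\end{theorem}

Thus $s=s_*$ preserves the optimal rate. When $s/s_*\to\infty$, the predictor is asymptotically as efficient as dense kriging and its intervals have the nominal coverage. The same kernel matches Corollary~\ref{cor:random}.

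\begin{corollary}\label{cor:randomsharp}
Suppose Assumption~\ref{ass:matern} holds, $\sigma>0$ is fixed, and the sites are independent draws from a density bounded above and away from zero on $\Omega$. Let $(\log n)^{m_0/\nu}\le s\le n$. Over all nonrandom working models with $1+n\PP\{\Phi(x_0,x_1)\neq0\}\le s$ and $\PP\{v(x_0)\le\rho\}\ge1/2$,
\[
\inf\cM\asymp1/\min(s,s_*)
\]
for large $n$. The kernel \eqref{eq:kernel} belongs to this class and satisfies $\cM\le\EE v_*(x_0)+C/s$.
\end{corollary}

Next we optimize over sparse plus low-rank matrices. Let $\cR_n(s,p)$ be the infimum of $n^{-1}\sum_iM(x_i)$ over all
\[
A=K_0+FF^\top+\rho I,
\]
where $K_0$ is positive semidefinite, $\rho>0$, $K_0+\rho I$ is $s$-sparse, and $F\in\RR^{n\times p}$. Let $\cR_*=n^{-1}\sum_iv_*(x_i)$.

\begin{theorem}\label{thm:frontier}
Suppose Assumptions~\ref{ass:matern} and~\ref{ass:design} hold and $\sigma>0$ is fixed.
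\begin{enumerate}
\item[(a)] For large $n$, uniformly in $1\le s\le n$ and $0\le p\le n$,
\[
\cR_n(s,p)\asymp\frac1{s_*}+\min\Big\{\frac1s,\ (p+1)^{-2\nu/d}\Big\}.
\]
\item[(b)] If $\nu<1$, $s\to\infty$ and $s/s_*\to0$, then $\cR_n(s,0)\sim\sigma^2/s$. Block-diagonal matrices attain this.
\item[(c)] $\cR_n(s,0)/\cR_*\to1$ if and only if $s/s_*\to\infty$.
\end{enumerate}
\end{theorem}

By part (a), a full-scale approximation is rate optimal only if $s\ge cn^{1-d/(2m_0)}$ or $p\ge cn^{d/(2m_0)}$, and either condition is enough without the other component. For the Whittle field in the plane ($d=2$, $\nu=1$), one of $s$ and $p$ must be at least of order $\sqrt n$.

Our last result for GPs ranges over all positive definite $s$-sparse matrices. It needs no nugget structure and includes noiseless data. Define
\[
\KL_n(s)=\inf\{\KL(A):A\text{ positive definite and $s$-sparse}\},\qquad
\Lambda=\Big\{\frac{\sigma^2}{s}+\Big(\frac sn\Big)^{2\nu/d}\Big\}^{-1}.
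\]

\begin{theorem}\label{thm:KL}
Suppose Assumptions~\ref{ass:matern} and~\ref{ass:design} hold. Let $\sigma^2=\sigma_n^2\ge0$ be bounded, and let $s=s_n\ge1$ satisfy $\Lambda\to\infty$. Then
\begin{equation}\label{eq:KL}
(1-o(1))\,\frac{n}{2s}\log\Lambda\le\KL_n(s)\le C\,\frac ns\log\Lambda .
\end{equation}
The upper bound is attained with the kernel \eqref{eq:kernel}, and the lower bound holds for arbitrary distinct sites in $\Omega$. If also $\nu<1$ and $s\to\infty$, then
\[
\KL_n(s)\sim\frac n{2s}\log\Lambda .
\]
\end{theorem}

In particular, the divergence tends to infinity for every sequence of covariance matrices with $o(n^2)$ nonzero entries. Sparse precision matrices behave very differently. For Green's functions of integer-order elliptic operators, which are closely related to Mat\'ern covariances, Sch\"afer et al.\ (2021) make the divergence small with polylogarithmically many entries per column of an inverse Cholesky factor.

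\begin{remark}
Replacing $S$ by a spectral density $\tilde S\asymp S$ changes the MSPE of every linear predictor by a bounded factor. Theorem~\ref{thm:frontier}(a), and the rate $1/\min(s,s_*)$ for the predictor of Theorem~\ref{thm:upper}, therefore also hold for the generalized Wendland truths considered by Xiang et al.\ (2026).
\end{remark}

\begin{remark}\label{rem:needed}
For leave-one-out prediction, the restriction on the $N_i$ in Theorem~\ref{thm:universal} cannot simply be dropped. Let $L$ be unit lower triangular, $D=\operatorname{diag}(t,t^2,\dots,t^n)$ and $A=LD+DL^\top-D$. As $t\to\infty$, we have $D^{-1/2}AD^{-1/2}\to I$ and $AD^{-1}\to L$. So $A$ is eventually positive definite, and the leave-one-out predictions tend to $y-L^{-1}y$.

Take $p=\lceil\sqrt n\,\rceil$ and $h=p+1$. Set $L_{hi}=-p^{-1/2}$ for $i\le p$ and $L_{ih}=p^{-1/2}$ for $i>h$, with all other off-diagonal entries zero. Then $A$ is $3$-sparse. With $\bar y$ the mean of $y_1,\dots,y_p$, the limiting predictions are $0$ for $i\le p$, $-p^{1/2}\bar y$ for $i=h$, and $\bar y+p^{-1/2}y_h$ for $i>h$. For a constant signal this gives $\cR=O(n^{-1/2})$. The reported variances are of order $t,t^2,\dots,t^n$, so this model provides no usable uncertainty quantification.
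\end{remark}

\section{Kernel Ridge Regression with Sparse Kernel Matrices}\label{sec:KRR}

Now let $y_i=f(x_i)+\varepsilon_i$ with $f$ deterministic. The KRR estimator with kernel $\Phi$ and regularization parameter $\lambda_n$ is \eqref{eq:predictor} with $\rho=n\lambda_n$. Write $\|g\|_n^2=n^{-1}\sum_ig(x_i)^2$. The lower bound holds for each fixed target, however smooth it is.

\begin{theorem}\label{thm:KRR}
Let the sites in $\Omega=[0,1]^d$ satisfy Assumption~\ref{ass:design}, and fix $\sigma>0$.
\begin{enumerate}
\item[(a)] For every continuous $f\not\equiv0$ there is $c_f>0$ such that, for large $n$, every KRR estimator with $s$-sparse $K+n\lambda_nI$ has $\EE\|\hat f-f\|_n^2\ge c_f/s$.
\item[(b)] For $m_0>d/2$ there is a KRR estimator with $s\le Cn^{2m_0/(2m_0+d)}$ and $\EE\|\hat f-f\|_n^2\le Cn^{-2m_0/(2m_0+d)}$, uniformly over the unit ball of $H^{m_0}(\Omega)$.
\end{enumerate}
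\end{theorem}

Part (b) is the classical piecewise polynomial estimator written as KRR. Together, the two parts show that the minimax rate in the empirical norm requires exactly the order $n^{2-d/(2m_0+d)}$ of nonzero entries. This exponent is the limit, as $m\to\infty$, of the sufficient exponents in Xiang et al.\ (2026).

\section{Conclusions and Discussion}\label{sec:conclusion}

With noisy data, a covariance matrix with $s$ entries per row cannot average away more noise than a block of $s$ observations. This fixes the best accuracy available from covariance sparsity, with or without a low-rank correction. For Mat\'ern fields, a finite-range covariance with local polynomial trends attains the optimal order. Beyond the critical sparsity it also recovers the efficiency and the interval coverage of dense kriging.

The lower bounds count nonzero entries and do not restrict algorithms that exploit other structure. For squared error they concern fitted values, leave-one-out predictions and random designs. We do not claim a lower bound on the integrated MSPE of a kernel tailored to a fixed design. The exact constants for $\nu\ge1$ remain open, as do the constant in the window $s\asymp s_*$ and the effect of estimating the working model from the responses.

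\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arcang\'eli, R., L\'opez de Silanes, M.~C., and Torrens, J.~J. (2007). An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. \emph{Numer. Math.}, 107:181--211.

Babu\v{s}ka, I. and Melenk, J.~M. (1997). The partition of unity method. \emph{Int. J. Numer. Methods Eng.}, 40:727--758.

Banerjee, S., Gelfand, A.~E., Finley, A.~O., and Sang, H. (2008). Gaussian predictive process models for large spatial data sets. \emph{J. R. Stat. Soc. B}, 70:825--848.

Barak, B., Dvir, Z., Wigderson, A., and Yehudayoff, A. (2011). Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes. In \emph{Proc. 43rd ACM Symposium on Theory of Computing}.

Bauerschmidt, R. (2013). A simple method for finite range decomposition of quadratic forms and Gaussian fields. \emph{Probab. Theory Related Fields}, 157:817--845.

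Bevilacqua, M., Faouzi, T., Furrer, R., and Porcu, E. (2019). Estimation and prediction using generalized Wendland covariance functions under fixed domain asymptotics. \emph{Ann. Statist.}, 47:828--856.

Bolin, D. and Wallin, J. (2016). Spatially adaptive covariance tapering. \emph{Spat. Stat.}, 18:163--178.

Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. \emph{Math. Comp.}, 34:441--463.

Furrer, R., Genton, M.~G., and Nychka, D. (2006). Covariance tapering for interpolation of large spatial datasets. \emph{J. Comput. Graph. Statist.}, 15:502--523.

Kanagawa, M., Hennig, P., Sejdinovic, D., and Sriperumbudur, B.~K. (2018). Gaussian processes and kernel methods: A review on connections and equivalences. arXiv:1807.02582.

Kassi, O., Stankewitz, B., and Szab\'o, B. (2026). Posterior contraction rates for banded approximations of Gaussian processes. arXiv:2611.16482.

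Kaufman, C.~G., Schervish, M.~J., and Nychka, D.~W. (2008). Covariance tapering for likelihood-based estimation in large spatial data sets. \emph{J. Amer. Statist. Assoc.}, 103:1545--1555.

Lindgren, F., Rue, H., and Lindstr\"om, J. (2011). An explicit link between Gaussian fields and Gaussian Markov random fields: The stochastic partial differential equation approach. \emph{J. R. Stat. Soc. B}, 73:423--498.

Rasmussen, C.~E. and Williams, C.~K.~I. (2006). \emph{Gaussian Processes for Machine Learning}. MIT Press.

Sang, H. and Huang, J.~Z. (2012). A full scale approximation of covariance functions for large spatial data sets. \emph{J. R. Stat. Soc. B}, 74:111--132.

Sch\"afer, F., Katzfuss, M., and Owhadi, H. (2021). Sparse Cholesky factorization by Kullback--Leibler minimization. \emph{SIAM J. Sci. Comput.}, 43:A2019--A2046.

Sinkhorn, R. (1964). A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Ann. Math. Statist.}, 35:876--879.

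Stein, M.~L. (1999). \emph{Interpolation of Spatial Data}. Springer.

Stein, M.~L. (2013). Statistical properties of covariance tapers. \emph{J. Comput. Graph. Statist.}, 22:866--885.

Stein, M.~L. (2014). Limitations on low rank approximations for covariance matrices of spatial data. \emph{Spat. Stat.}, 8:1--19.

Szab\'o, B., Hadji, A., and van der Vaart, A. (2025). Adaptation using spatially distributed Gaussian processes. \emph{J. Amer. Statist. Assoc.}

Vecchia, A.~V. (1988). Estimation and model identification for continuous spatial processes. \emph{J. R. Stat. Soc. B}, 50:297--312.

Wang, W. and Jing, B.-Y. (2022). Gaussian process regression: Optimality, robustness, and relationship with kernel ridge regression. \emph{J. Mach. Learn. Res.}, 23(193):1--67.

Xiang, X., Dai, W., Genton, M.~G., and Wang, W. (2026). Rate-preserving shrinking-support Gaussian process prediction. arXiv:2609.31284.
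\endgroup

\newpage
\appendix
\section*{Supplementary Material}

\section{Reproducing Kernel Hilbert Spaces and the Finite-Range Decomposition}\label{app:prelim}

Let $\|\cdot\|_\Phi$ be the reproducing kernel Hilbert space (RKHS) norm of $\Phi$. For a function $g$, write $g_X=(g(x_i))_i$ and $\hat g(x)=r(x)^\top A^{-1}g_X$. We use the following standard facts; see Rasmussen and Williams (2006) and Kanagawa et al.\ (2018).
\begin{enumerate}
\item[(F1)] $g_X^\top A^{-1}g_X\le\|g\|_\Phi^2$. This also holds for $\rho=0$ when $K$ is invertible.
\item[(F2)] $\hat g$ minimizes $\|h\|_\Phi^2+\rho^{-1}\|h_X-g_X\|^2$ over $h$, and $|g(x)-\hat g(x)|^2\le v(x)\|g\|_\Phi^2$.
\item[(F3)] The working posterior covariance $\Phi(x,x')-r(x)^\top A^{-1}r(x')$ is the reproducing kernel for the squared norm $\|g\|_\Phi^2+\rho^{-1}\|g_X\|^2$.
\item[(F4)] If $\Phi(x,x')=\Phi_0(x,x')+b(x)^\top b(x')$, then $\|g\|_\Phi^2$ is the minimum of $\|g_0\|_{\Phi_0}^2+\|\beta\|^2$ over all representations $g=g_0+b^\top\beta$.
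\end{enumerate}
For positive definite $A$ and any index set $U$,
\begin{equation}\label{eq:sub}
f^\top A^{-1}f\ge f_U^\top(A_{UU})^{-1}f_U ,
\end{equation}
as follows by restricting $f^\top A^{-1}f=\max_u(2u^\top f-u^\top Au)$ to vectors supported on $U$. We also use the sampling inequality of Arcang\'eli et al.\ (2007); see also Lemma~26 of Wang and Jing (2022). If $m_0>d/2$ and $X'\subset\Omega$ is a quasi-uniform set with sufficiently small fill distance $h$, then
\begin{equation}\label{eq:sampling}
\|g\|_{L_2(\Omega)}^2\le C\Big\{\frac1{|X'|}\sum_{x\in X'}g(x)^2+h^{2m_0}\|g\|_{H^{m_0}(\Omega)}^2\Big\}.
\end{equation}
Under Assumption~\ref{ass:design}, a cube of side $\ell$ contains at most $C(1+n\ell^d)$ sites.

\begin{lemma}\label{lem:range}
Let $0<\phi\le1$. Then $\Psi_\phi(x)=0$ for $\|x\|\ge\phi$, the density $S_\phi$ increases with $\phi$, and for every $q>0$,
\[
S_\phi(\omega)\asymp\phi^{2m_0}(1+\phi\|\omega\|)^{-2m_0},\qquad
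0\le S(\omega)-S_\phi(\omega)\le C_qS(\omega)(1+\phi\|\omega\|)^{-q}.
\]
In particular, $\Psi_\phi(0)\asymp\phi^{2\nu}$.
\end{lemma}

\begin{proof}
A change of variable shows that $S_\phi(\omega)$ is a constant multiple of $\int_0^\phi t^{2m_0-1}w(t\langle\omega\rangle)\,dt$. The function $\omega\mapsto w(t\langle\omega\rangle)$ is the Fourier transform of
\[
x\mapsto t^{-d-1}\int_\RR V\big((u,x)/t\big)e^{-\mathrm i\theta u}\,du,
\]
which vanishes for $\|x\|\ge t$. Fourier inversion and Fubini's theorem give the support claim. The function $w$ is nonnegative, continuous, positive at zero and rapidly decreasing. Hence $\chi$ is nondecreasing, $\chi(u)\asymp\min(u,1)^{2m_0}$, and $0\le1-\chi(u)\le C_q(1+u)^{-q}$. The other claims follow.
\end{proof}

We may therefore write $Z=Z_1+Z_2$, where $Z_1$ and $Z_2$ are independent stationary GPs with spectral densities $S_\phi$ and $S-S_\phi$. All spectral moments of $Z_2$ are finite, so it has smooth paths. Let $\Sigma_1$ and $\Sigma_2$ be their covariance matrices at the sites. Let $n_\phi\asymp\phi^{-d}$ be the number of functions $b_{j\alpha}$.

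\begin{lemma}\label{lem:trend}
Put $\beta_{j\alpha}=\phi^{|\alpha|}D^\alpha Z_2(\phi j)/\alpha!$. There is a random function $e$ such that $Z_2=\sum\beta_{j\alpha}b_{j\alpha}+e$ on $\Omega$, and
\begin{gather}
\EE\beta_{j\alpha}^2\le C,\qquad \EE\beta_{j\alpha}^2\le C\phi^{2\nu}\ \text{ if }|\alpha|>\nu,\label{eq:beta}\\
\sup_x\EE e(x)^2\le C\phi^{2\nu},\qquad \EE\|e\|_{\Psi_\phi}^2\le C\phi^{-d}.\label{eq:e}
\end{gather}
For all coefficient vectors $a$,
\begin{equation}\label{eq:bnorm}
\Big\|\sum a_{j\alpha}b_{j\alpha}\Big\|_{\Psi_\phi}^2\le C\phi^{-2\nu}\|a\|^2 .
\end{equation}
Consequently, for the RKHS of $\Phi_\phi$ on $\Omega$,
\begin{equation}\label{eq:Z2}
\EE\|Z_2\|_{\Phi_\phi}^2\le C\phi^{-d},\qquad \|g\|_{H^{m_0}(\Omega)}^2\le C\phi^{-2\nu}\|g\|_{\Phi_\phi}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:range}, for every multi-index $\alpha$ and large $q$,
\[
\EE|\phi^{|\alpha|}D^\alpha Z_2(x)|^2\le C\int\|\phi\omega\|^{2|\alpha|}(1+\phi\|\omega\|)^{-q}S(\omega)\,d\omega\le C .
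\]
If $|\alpha|>\nu$, use $S(\omega)\le C\|\omega\|^{-2m_0}$ and substitute $u=\phi\omega$. The resulting integral converges at the origin, and the bound becomes $C\phi^{2\nu}$. This proves \eqref{eq:beta}.

Let $P_j$ be the Taylor polynomial of $Z_2$ of degree $\bar m-1$ at $\phi j$, and put $e=\sum_{j\in\cJ}\psi(\cdot/\phi-j)(Z_2-P_j)$. The stated representation holds on $\Omega$. Since $\bar m>\nu$, Taylor's formula with integral remainder and the Leibniz rule give
\[
\EE|\phi^{|\alpha|}D^\alpha e(x)|^2\le C\phi^{2\nu},\qquad|\alpha|\le\bar m .
\]
The squared RKHS norm of $g$ for $\Psi_\phi$ is a constant multiple of $\int|\mathcal Fg|^2/S_\phi$. Lemma~\ref{lem:range} therefore yields
\[
\|g\|_{\Psi_\phi}^2\le C\phi^{-2m_0}\sum_{|\alpha|\le\bar m}\phi^{2|\alpha|}\|D^\alpha g\|_{L_2(\RR^d)}^2 .
\]
As $e$ is supported in a fixed bounded set and $2\nu-2m_0=-d$, this proves \eqref{eq:e}. The supports of the $b_{j\alpha}$ have volume $O(\phi^d)$ and bounded overlap, so it also proves \eqref{eq:bnorm}. Finally, $S_\phi\le S$ implies $\|g\|_{H^{m_0}}\le C\|g\|_{\Psi_\phi}$, and \eqref{eq:Z2} follows from (F4).
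\end{proof}

\begin{lemma}\label{lem:eigen}
For arbitrary sites in $\Omega$,
\[
\sum_{j>p}\lambda_j(\Sigma)\le Cn(p+1)^{-2\nu/d},\qquad\lambda_j(\Sigma)\le Cnj^{-2m_0/d}.
\]
\end{lemma}

\begin{proof}
The tail sum is the smallest mean squared distance from $Z_X$ to a $p$-dimensional subspace. For bounded $p$ it is at most $\tr\Sigma=n$. Otherwise choose $\phi\asymp p^{-1/d}$ with $n_\phi\le p$. The squared distance from $Z_X$ to the span of the vectors $(b_{j\alpha})_X$ is at most $\|(Z_1+e)_X\|^2$, whose mean is at most $Cn\phi^{2\nu}$. The second bound follows from $(j/2)\lambda_j\le\sum_{i>\lfloor j/2\rfloor}\lambda_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:universal} and Corollary~\ref{cor:random}}

All the lower bounds come from the next lemma.

\begin{lemma}\label{lem:scaling}
Let $T$ be a real symmetric $s$-sparse matrix with eigenvalues $\tau_1,\dots,\tau_n$, and let $\lambda>0$. There is an index set $U$, possibly empty, such that
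\[
\|T_{UU}\|\le\lambda\qquad\text{and}\qquad
\sum_{j=1}^n\min(|\tau_j|,\lambda)^2\ge\lambda^2\,\frac ns\Big(1-\frac{|U|}n\Big)^2 .
\]
\end{lemma}

\begin{proof}
Consider the function
\[
\lambda\sum_i\log\delta_i-\frac12\sum_{i,j}|T_{ij}|\delta_i\delta_j,\qquad\delta\in(0,1]^n .
\]
It tends to $-\infty$ as $\min_i\delta_i\to0$, so it has a maximizer. There the first-order conditions read
\[
\sum_j\delta_i|T_{ij}|\delta_j\le\lambda,\qquad\text{with equality if }\delta_i<1 .
\]
Put $\Delta=\operatorname{diag}(\delta_i)$, $T'=\Delta T\Delta$ and $U=\{i:\delta_i=1\}$. The symmetric matrix $T'$ has absolute row sums at most $\lambda$. Thus $\|T'\|\le\lambda$, and $\|T_{UU}\|=\|T'_{UU}\|\le\lambda$.

Since $\|\Delta\|\le1$, each ordered singular value of $T'$ is at most the corresponding singular value of $T$. It is also at most $\lambda$. By the Cauchy--Schwarz inequality over the at most $ns$ nonzero entries,
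\[
\sum_j\min(|\tau_j|,\lambda)^2\ge\|T'\|_F^2\ge\frac1{ns}\Big(\sum_{i,j}|T'_{ij}|\Big)^2\ge\frac{\lambda^2(n-|U|)^2}{ns}.\qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:universal}.}
Put $W=I-NA^{-1}$, so that
\[
n\cR=\EE\|NA^{-1}f\|^2+\sigma^2\|W\|_F^2 .
\]
The matrix $T=N^{-1/2}AN^{-1/2}-I$ is symmetric and has eigenvalues $\tau_j>-1$. It is $s$-sparse, because the diagonal entries of $A$ are nonzero. Let $U$ be given by Lemma~\ref{lem:scaling} at a level $\lambda$ chosen below.

We first bound the variance. The eigenvalues of $W=N^{1/2}\{I-(I+T)^{-1}\}N^{-1/2}$ are $\tau_j/(1+\tau_j)$, and
\[
\frac{|\tau_j|}{1+\tau_j}\ge\frac{|\tau_j|}{1+|\tau_j|}\ge\frac{\min(|\tau_j|,\lambda)}{1+\lambda}.
\]
By Schur's inequality, $\|W\|_F^2$ is at least the sum of the squared eigenvalues of $W$. Hence
\begin{equation}\label{eq:variance}
\sigma^{-1}\sqrt{s\cR}\ge\frac{\lambda}{1+\lambda}\Big(1-\frac{|U|}n\Big).
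\end{equation}

We next bound $|U|$ through the bias. Let $G=\{i:N_i\le\Gamma\rho\,\EE f_i^2\}$. Applying \eqref{eq:sub} to $I+T$ and $N^{-1/2}f$ gives
\[
\EE f^\top A^{-1}f\ge\frac1{1+\lambda}\sum_{i\in U}\frac{\EE f_i^2}{N_i}\ge\frac{|U\cap G|}{(1+\lambda)\Gamma\rho}.
\]
On the other hand, $f^\top A^{-1}f=(N^{-1}f)^\top NA^{-1}f\le\rho^{-1}\|f\|\,\|NA^{-1}f\|$, whose expectation is at most $\rho^{-1}n\sqrt\cR$. Therefore
\begin{equation}\label{eq:Usmall}
|U\cap G|\le(1+\lambda)\Gamma n\sqrt\cR .
\end{equation}

Write $t=1/(1+\lambda)$. Since $n-|U|\ge|G|-|U\cap G|$, \eqref{eq:variance} and \eqref{eq:Usmall} give
\[
\sigma^{-1}\sqrt{s\cR}\ge1-\frac{|U|}n-t\ge\gamma-\frac{\Gamma\sqrt\cR}{t}-t\qquad\text{for every }0<t<1 .
\]
If $0<\Gamma\sqrt\cR<1$, take $t=(\Gamma\sqrt\cR)^{1/2}$ to obtain \eqref{eq:universal}. If $\cR=0$, let $t\to0$. If $\Gamma\sqrt\cR\ge1$, then \eqref{eq:universal} is trivial.

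For \eqref{eq:sharpone}, take $N=\rho I$ and $\Gamma=\gamma=1$. We may assume $\cR\le\sigma^2/s$. Then $\sigma^{-1}\sqrt{s\cR}\ge1-u$ with $u=2(\sigma^2/s)^{1/4}$, and $\max(1-u,0)^2\ge1-2u$. \qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor:random}.}
Adjoin an observation at $x_0$ and condition on all $n+1$ sites. Apply Theorem~\ref{thm:universal} to the enlarged matrix $A$ with $N_i=1/(A^{-1})_{ii}$. The $i$th prediction is then \eqref{eq:predictor} computed from the other $n$ observations, and $N_i$ is $\rho$ plus the corresponding variance $v$. We obtain \eqref{eq:universal} with design-dependent quantities $s'$, $\cR'$ and $\gamma'$. By exchangeability their expectations are $s$, $\cM$ and $\gamma$. Take expectations and use $\EE\sqrt{s'\cR'}\le\sqrt{s\cM}$ and $\EE\cR'^{1/4}\le\cM^{1/4}$. \qed

\section{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:randomsharp}}

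\noindent\textit{Proof of Theorem~\ref{thm:upper}.}
A row of $A$ involves only sites within sup-distance $2\phi$ of a given site. By the separation condition, their number is either one or at most $Cn\phi^d=Cc_0^ds$. It is therefore at most $s$ if $c_0$ is small.

\medskip
\noindent\textbf{Step 1. The working posterior covariance operator is small.}
Put $\|g\|_+^2=\|g\|_{\Phi_\phi}^2+\sigma^{-2}\|g_X\|^2$. We claim that
\begin{equation}\label{eq:embed}
\int g^2\,d\mu\le\frac Cn\|g\|_+^2 .
\end{equation}
For the empirical distribution this is immediate. For Lebesgue measure it follows from \eqref{eq:sampling} and \eqref{eq:Z2}, because $n^{-2m_0/d}\phi^{-2\nu}\le Cn^{-1}s^{-2\nu/d}\le C/n$. By (F3), the integral operator of the working posterior covariance on $L_2(\mu)$ thus has norm at most $C/n$.

\medskip
\noindent\textbf{Step 2. The local trends add little variance.}
Let $r_0$, $A_0=\Sigma_1+\sigma^2I$ and $v_0$ be the quantities in \eqref{eq:predictor} for the kernel $\Psi_\phi$ alone. Let $b(x)$ be the vector of the $b_{j\alpha}(x)$, and let $B$ have rows $b(x_i)^\top$. By the Woodbury identity, the posterior covariance for $\Phi_\phi$ equals that for $\Psi_\phi$ plus
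\[
u(x)^\top(I+B^\top A_0^{-1}B)^{-1}u(x'),\qquad u(x)=b(x)-B^\top A_0^{-1}r_0(x).
\]
This kernel is positive semidefinite, has rank at most $n_\phi$, and is dominated by the posterior covariance for $\Phi_\phi$. Its trace is at most its rank times its norm. So $v\ge v_0$ and
\[
\int(v-v_0)\,d\mu\le Cn_\phi/n\le C/s .
\]

\medskip
\noindent\textbf{Step 3. The large scales add little error.}
The prediction error is the sum of two independent terms,
\[
Z(x)-\hat f(x)=\big\{Z_1(x)-r(x)^\top A^{-1}((Z_1)_X+\varepsilon)\big\}+\big\{Z_2(x)-\hat Z_2(x)\big\}.
\]
The first has variance at most $v(x)$. Indeed, under the working model the error is this term plus an independent term from the trends. Let $v_2(x)$ be the variance of the second. Comparing $\hat g$ with $h=g$ in (F2) gives $\|g-\hat g\|_+^2\le5\|g\|_{\Phi_\phi}^2$. Hence \eqref{eq:embed} and \eqref{eq:Z2} yield
\[
\int v_2\,d\mu\le\frac Cn\,\EE\|Z_2\|_{\Phi_\phi}^2\le\frac Cs .
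\]
Adding an independent component to a field cannot decrease its kriging variance, so $v_0\le v_*\le M\le v+v_2$. Thus
\begin{equation}\label{eq:sandwich}
v,\ v_*,\ M\in[v_0,\ v+v_2]\quad\text{pointwise},\qquad\int(v+v_2-v_0)\,d\mu\le C/s .
\end{equation}
This proves the first claim in \eqref{eq:upper}.

\medskip
\noindent\textbf{Step 4. The oracle rate and coverage.}
Take $s=s_*$, for which $\Psi_\phi(0)\asymp\phi^{2\nu}\asymp1/s_*$. Since $v_0\le\Psi_\phi(0)$, \eqref{eq:sandwich} gives $\int v_*\,d\mu\le C/s_*$.

For the reverse bound, let $n(x)\le Cs_*$ be the number of sites within distance $\phi$ of $x$. We have $\Sigma_1\succeq r_0r_0^\top/\Psi_\phi(0)$ and $\|r_0\|^2\le n(x)\Psi_\phi(0)^2$. Therefore
\begin{equation}\label{eq:v0lower}
v_0(x)\ge\frac{\sigma^2\Psi_\phi(0)}{\sigma^2+n(x)\Psi_\phi(0)}\ge\frac c{s_*}.
\end{equation}
As $S_\phi$ increases with $\phi$, the bound $v_0\ge c/s_*$ persists for all $s\ge s_*$.

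The coverage probability at $x$ is $\PP\{|\xi|\le z\sqrt{v/M}\}$ with $\xi$ standard normal. Its derivative with respect to $\log(v/M)$ is at most one. So it differs from $1-a$ by at most $|\log(v/M)|\le|v-M|/v_0$. Integrating gives \eqref{eq:coverage}. \qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor:randomsharp}.}
Corollary~\ref{cor:random} with $\Gamma=2$ and $\gamma\ge1/2$ gives $\cM\ge c/s$. The first inequality in \eqref{eq:v0lower} holds for any design, and $\EE n(x)\le Cs_*$. Jensen's inequality therefore gives $\cM\ge\EE v_*(x_0)\ge c/s_*$.

For the upper bound, take $\phi=c_0(s/n)^{1/d}$ with $c_0$ small enough for the sparsity constraint. Partition $\Omega$ into equal cubes of side $\ell\asymp(C_1\log n/n)^{1/d}$. For large $C_1$, Chernoff's bound shows that every cube contains at least $cn\ell^d$ sites with probability at least $1-n^{-3}$.

On this event, choose one site from each cube whose indices are all even. This gives a quasi-uniform set with fill distance $O(\ell)$, and there are $\lfloor cn\ell^d\rfloor$ disjoint sets of this kind. Averaging \eqref{eq:sampling} over them gives
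\[
\|g\|_{L_2(\Omega)}^2\le C\{\|g\|_n^2+\ell^{2m_0}\|g\|_{H^{m_0}(\Omega)}^2\}.
\]
The condition $s\ge(\log n)^{m_0/\nu}$ implies $\ell^{2m_0}\phi^{-2\nu}\le C/n$. So \eqref{eq:embed}, and hence \eqref{eq:sandwich}, hold with $\mu$ the design distribution.

Off the event, $v\le C$ and $v_2\le C\phi^{-d}\le Cn$ by (F2) and \eqref{eq:Z2}. This adds $O(n^{-2})$ to the expectations. Thus both $\cM$ and $\EE v(x_0)$ are at most $\EE v_*(x_0)+C/s$. Taking $s=s_*$ as in Step~4 gives $\EE v_*(x_0)\le C/s_*$. Finally $\EE v(x_0)\to0$, so $\PP\{v(x_0)\le\sigma^2\}\to1$. \qed

\section{Proof of Theorem~\ref{thm:frontier}}

In the lower bounds we rescale $A$ so that $\rho=1$. The fitted values are then $Wy$ with $W=I-A^{-1}$, and their risk $\cR$ satisfies $n\cR=\tr(A^{-2}\Sigma)+\sigma^2\|W\|_F^2$.

\medskip
\noindent\textbf{Part (a).}
Theorem~\ref{thm:upper} gives $\cR_n(s,p)\le C/s_*+C/s$. Alternatively, take $K_0=0$ and $\rho=\sigma^2$, and let $FF^\top$ be the leading rank-$p$ spectral part of $\Sigma$. The risk is then at most $\cR_*+n^{-1}\sum_{j>p}\lambda_j(\Sigma)$. Lemma~\ref{lem:eigen} completes the upper bound.

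For the lower bound, $\cR\ge\cR_*\ge c/s_*$ always holds. If $p\ge c_1n$ for a fixed $c_1>0$, this suffices, because $n^{-2\nu/d}\le1/s_*$. So assume $p<c_1n$ with $c_1$ small, and apply Lemma~\ref{lem:scaling} to $K_0$ with $\lambda=1$.

Suppose $|U|\le n/2$. Since $\lambda_j(K_0+FF^\top)\ge\lambda_j(K_0)$, we have
\[
\|W\|_F^2\ge\frac14\sum_j\min(\lambda_j(K_0),1)^2\ge\frac n{16s},
\]
and so $\cR\ge\sigma^2/(16s)$.

Suppose $|U|>n/2$. Take $\phi=c_2(p+1)^{-1/d}$ and put $a=\Psi_\phi(0)$. Bounding row sums gives $\|\Sigma_1\|\le Ca(1+n\phi^d)$, so $p\|\Sigma_1\|\le na/4$ if $c_1$ and $c_2$ are small. Let $F_U$ consist of the rows of $F$ indexed by $U$, and let $\Pi$ project onto the orthogonal complement of its range. From $A_{UU}\preceq2I+F_UF_U^\top$ we get $(A_{UU})^{-1}\succeq\Pi/2$. By \eqref{eq:sub},
\[
\tr(A^{-1}\Sigma_1)\ge\tfrac12\tr\{\Pi(\Sigma_1)_{UU}\}\ge\tfrac12\big(|U|a-p\|\Sigma_1\|\big)\ge na/8 .
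\]
The Cauchy--Schwarz inequality and $\Sigma_1\preceq\Sigma$ give
\[
\{\tr(A^{-1}\Sigma_1)\}^2\le\tr(A^{-2}\Sigma_1)\tr\Sigma_1\le n\cR\cdot na .
\]
Hence $\cR\ge a/64\ge c(p+1)^{-2\nu/d}$.

\medskip
\noindent\textbf{Part (b).}
The lower bound is \eqref{eq:sharpone}. The condition $s/s_*\to0$ means $s(s/n)^{2\nu/d}\to0$. We can therefore partition $\Omega$ into equal cubes of side $\ell$ with $n\ell^d/s\to\infty$ and $s\ell^{2\nu}\to0$.

Split the sites in each cube into groups of size $\lfloor s\rfloor$ and at most one smaller group. The number of groups is at most $n/\lfloor s\rfloor+\ell^{-d}=(1+o(1))n/s$. Let $K_0$ have entry $t$ for pairs in the same group and zero otherwise. As $t\to\infty$, the fitted values tend to the group means. For $\nu<1$ we have
\begin{equation}\label{eq:increment}
\EE\{Z(x)-Z(x')\}^2\le C\|x-x'\|^{2\nu}.
\end{equation}
The limiting risk is thus at most $(1+o(1))\sigma^2/s+C\ell^{2\nu}=(1+o(1))\sigma^2/s$.

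\medskip
\noindent\textbf{Part (c).}
Sufficiency follows from Theorem~\ref{thm:upper}. For necessity, suppose that along a subsequence there are $s$-sparse models with $s\le\alpha s_*$ and $\cR/\cR_*\to1$, where $\alpha$ is fixed. We may take $s=\alpha s_*$. Put $k=n/s=n^{d/(2m_0)}/\alpha$ and $W_*=\Sigma A_*^{-1}$. The error of the conditional mean is orthogonal to $y$, so
\begin{equation}\label{eq:pyth}
\sigma^2\|W-W_*\|_F^2\le\tr\{(W-W_*)A_*(W-W_*)\}=n(\cR-\cR_*)=o(k).
\end{equation}

Apply Lemma~\ref{lem:scaling} to $K_0$ with $1+\lambda=\cR^{-1/4}\to\infty$. By \eqref{eq:Usmall} with $\Gamma=1$, we have $|U|=o(n)$. The eigenvalues $\tau_j$ of $K_0$ therefore satisfy $\sum_j\min(\tau_j,\lambda)^2\ge(1-o(1))k\lambda^2$. Those with $\tau_j\le\sqrt\lambda$ contribute at most $(1+\sqrt\lambda)^2\|W\|_F^2=O(\lambda k)$. Hence at least $(1-o(1))k$ of the $\tau_j$ exceed $\sqrt\lambda$, and the corresponding eigenvalues of $W$ tend to one.

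By Lemma~\ref{lem:eigen}, $\lambda_j(\Sigma)\le C_\alpha$ for $j\ge k/2$. So $\lambda_j(W_*)\le1-c_\alpha$ for these $j$, with $c_\alpha>0$. The Hoffman--Wielandt inequality now gives
\[
\|W-W_*\|_F^2\ge\sum_j\{\lambda_j(W)-\lambda_j(W_*)\}^2\ge(1/2-o(1))\,c_\alpha^2k,
\]
contradicting \eqref{eq:pyth}. \qed

\section{Proof of Theorem~\ref{thm:KL}}

Put $k=n/s$. Since $\Lambda\le k^{2\nu/d}$, we have $k\to\infty$.

\subsection{The lower bound}

Let $A$ be positive definite and $s$-sparse. We may assume $\KL(A)\le k\log\Lambda$. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $A_*^{-1/2}AA_*^{-1/2}$. Then
\begin{equation}\label{eq:KLeig}
2\KL(A)=\sum_j(\mu_j^{-1}-1+\log\mu_j).
\end{equation}
Each summand is nonnegative, at least $\log\mu_j-1$, and at least $1/(2\mu_j)-1$. Fix $\delta\in(0,1/4)$; constants in this subsection may depend on $\delta$. Apply Lemma~\ref{lem:scaling} to $A$ with $\lambda=s\Lambda^{-\delta}$.

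\medskip
\noindent\textbf{Step 1. The set $U$ is negligible.}
By \eqref{eq:KLeig}, $1/\mu_n\le4\KL(A)+2\le Ck\log\Lambda$. A smooth compactly supported function equal to one on $\Omega$ lies in the RKHS of $\Psi$. So (F1) gives $\mathbf 1^\top A_*^{-1}\mathbf 1\le C$, where $\mathbf 1$ is the vector of ones. By \eqref{eq:sub},
\[
|U|/\lambda\le\mathbf 1^\top A^{-1}\mathbf 1\le\mu_n^{-1}\mathbf 1^\top A_*^{-1}\mathbf 1\le Ck\log\Lambda .
\]
Thus $|U|\le Cn\Lambda^{-\delta}\log\Lambda=o(n)$, and
\begin{equation}\label{eq:mass}
\sum_j\min(\lambda_j(A),\lambda)^2\ge(1-o(1))k\lambda^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2. The matrix $A$ has about $k$ large eigenvalues.}
Let $J$ be the number of $\mu_j$ exceeding $\Lambda^\delta$. By \eqref{eq:KLeig}, $J\le Ck$. On a subspace of codimension $J$ we have $u^\top Au\le\Lambda^\delta u^\top A_*u$. The min--max principle gives $\lambda_{j+J}(A)\le\Lambda^\delta\lambda_j(A_*)$. By Lemma~\ref{lem:eigen} and the boundedness of $\sigma^2$,
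\[
\sum_{j>k}\lambda_j(A_*)^2\le2n\sigma^4+Cn^2k^{1-4m_0/d}\le Cks^2\Big(\frac{\sigma^2}s+k^{-4\nu/d}\Big)\le\frac{Cks^2}\Lambda .
\]
The indices $j>J+k$ therefore contribute at most $Ck\lambda^2\Lambda^{4\delta-1}=o(k\lambda^2)$ to \eqref{eq:mass}. Among the other $O(k)$ indices, those with $\lambda_j(A)\le\lambda\Lambda^{-\delta}$ also contribute $o(k\lambda^2)$. Each remaining index contributes at most $\lambda^2$. So at least $(1-o(1))k$ eigenvalues of $A$ exceed $s\Lambda^{-2\delta}$.

\medskip
\noindent\textbf{Step 3. The true covariance does not.}
By Lemma~\ref{lem:eigen},
\[
\lambda_{\lceil\delta k\rceil}(A_*)\le\sigma^2+Csk^{-2\nu/d}\le Cs/\Lambda .
\]
Hence $u^\top A_*u\le Cs\Lambda^{-1}\|u\|^2$ on a subspace of codimension less than $\delta k$. Intersect it with the span of the eigenvectors found in Step~2. On the intersection, whose dimension is at least $(1-\delta-o(1))k$, we have $u^\top Au\ge c\Lambda^{1-2\delta}u^\top A_*u$. At least that many $\mu_j$ are therefore at least $c\Lambda^{1-2\delta}$. By \eqref{eq:KLeig},
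\[
2\KL(A)\ge(1-\delta-o(1))(1-2\delta)\,k\log\Lambda .
\]
Letting $\delta\downarrow0$ proves the lower bound. Assumption~\ref{ass:design} was not used.

\subsection{The upper bound}

Let $A_0=\Sigma_1+\sigma^2I$. It is positive definite even for $\sigma=0$, because $S_\phi>0$ and the sites are distinct. Consider any kernel $\Phi(x,x')=\Psi_\phi(x-x')+\sum_lg_l(x)g_l(x')$, and let $A=A_0+BB^\top$, where $B$ has columns $(g_l)_X$. Both $A$ and $A_*=A_0+\Sigma_2$ dominate $A_0$. Hence
\[
2\KL(A)\le\tr(A^{-1}\Sigma_2)+\log\det(I+B^\top A_0^{-1}B).
\]
Apply (F1) to the first term, and Hadamard's inequality and (F1) to the second. This gives
\begin{equation}\label{eq:KLupper}
2\KL(A)\le\EE\|Z_2\|_\Phi^2+\sum_l\log\Big(1+\min\big\{\|g_l\|_{\Psi_\phi}^2,\ \sigma^{-2}\|(g_l)_X\|^2\big\}\Big),
\end{equation}
where the second entry of the minimum is omitted if $\sigma=0$.

For $\Phi=\Phi_\phi$ with $\phi=c_0(s/n)^{1/d}$, the matrix $A$ is $s$-sparse. The first term in \eqref{eq:KLupper} is at most $Ck$ by \eqref{eq:Z2}. The sum has at most $Ck$ terms. By \eqref{eq:bnorm}, each minimum is at most $C\min(\phi^{-2\nu},s/\sigma^2)\le C\Lambda$. This proves the upper bound in \eqref{eq:KL}.

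\subsection{The exact constant for $\nu<1$}

Let $s\to\infty$, and fix a small $\eta>0$. Only constants written $C_\eta$ depend on $\eta$. Put $L=\lceil\eta^{-2}\rceil$ and define $\phi$ by $n(L\phi)^d=s/\eta$. Then $n\phi^d\le\eta s$, $n\phi^d\to\infty$ and $L\phi\to0$.

\medskip
\noindent\textbf{Step 1. Blocks.}
Say that $j\in\cJ$ owns the sites in the cell $\phi j+\phi[-1/2,1/2)^d$. Every site has one owner, and every cell contains at most $Cn\phi^d$ sites. Partition $\cJ$ into at most $C(L\phi)^{-d}=C\eta k$ boxes, each a product of intervals of at most $L$ integers. A layer of a box, obtained by fixing the first index, owns at most $CL^{d-1}n\phi^d\le C\eta s$ sites.

Within each box, join consecutive layers into blocks. Close a block as soon as it owns at least $s$ sites or the box ends. Each block $G$ owns at most $(1+C\eta)s$ sites, and there are at most $(1+C\eta)k$ blocks.

Put $b_G=\sum_{j\in G}b_{j0}$, a smoothed indicator of the block. Its support meets only the cells of $G$ and at most $CL^{d-1}$ neighboring cells. It therefore contains at most $(1+C\eta)s$ sites.

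\medskip
\noindent\textbf{Step 2. The working covariance.}
Take as the functions $g_l$ all the $b_G$ and all the $\phi^\nu b_{j\alpha}$. The $b_G$ create at most $(1+C\eta)ks^2$ nonzero entries. The other terms of the kernel create at most $Cn\cdot n\phi^d\le C\eta ns$. So $A$ is $(1+C\eta)s$-sparse.

Choose an index $j_G$ in each block. By Lemma~\ref{lem:trend}, on $\Omega$,
\[
Z_2=\sum_G\beta_{j_G0}\,b_G+\sum_{j,\alpha}\beta'_{j\alpha}\,\phi^\nu b_{j\alpha}+e,
\]
where $\beta'_{j0}=\phi^{-\nu}(\beta_{j0}-\beta_{j_G0})$ for $j\in G$, and $\beta'_{j\alpha}=\phi^{-\nu}\beta_{j\alpha}$ for $|\alpha|\ge1$. The increments of $Z_2$ have no larger variance than those of $Z$. Since $\nu<1$, \eqref{eq:beta} and \eqref{eq:increment} show that every coefficient has second moment at most $C_\eta$. There are at most $C_\eta k$ coefficients, so (F4) and \eqref{eq:e} give $\EE\|Z_2\|_\Phi^2\le C_\eta k$.

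\medskip
\noindent\textbf{Step 3. The divergence.}
By \eqref{eq:bnorm}, each $\phi^\nu b_{j\alpha}$ contributes at most $C$ to the sum in \eqref{eq:KLupper}, and each $b_G$ contributes at most $\log(1+C_\eta\Lambda)$. Therefore
\[
2\KL(A)\le(1+C\eta)\,k\log\Lambda+C_\eta k .
\]
Run this construction with $s/(1+C\eta)$ in place of $s$. The matrix is then $s$-sparse, and $\Lambda$ changes by a bounded factor. Thus $\limsup 2\KL_n(s)/(k\log\Lambda)\le1+C\eta$. Letting $\eta\downarrow0$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:KRR}}

For (a), rescale $f$ and $\sigma$ so that $\sup_\Omega|f|=1$. The set $\{|f|>1/2\}$ contains a cube. By Assumption~\ref{ass:design}, for large $n$ this cube contains a proportion at least $\gamma_f>0$ of the sites. Apply Theorem~\ref{thm:universal} with $N=n\lambda_nI$ and $\Gamma=4$. One of the two terms in \eqref{eq:universal} is at least $\gamma_f/2$. Since $s\ge1$, either case gives $\cR\ge c_f/s$.

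For (b), partition $\Omega$ into equal cubes $Q$ of side $\ell\asymp n^{-1/(2m_0+d)}$. Let $\Phi(x,x')=\sum_{|\alpha|<\bar m}x^\alpha x'^\alpha$ if $x$ and $x'$ lie in the same cube, and let it be zero otherwise. Each row has at most $Cn\ell^d\le Cn^{2m_0/(2m_0+d)}$ nonzero entries.

For fixed $n$, as $\lambda_n\downarrow0$ the smoother converges to the orthogonal projection onto piecewise polynomials of degree below $\bar m$. Its variance contribution is at most $C\sigma^2\ell^{-d}/n$. By the Bramble--Hilbert lemma for real orders (Dupont and Scott, 1980), Sobolev embedding and scaling, each cube has a polynomial $P_Q$ of degree below $\bar m$ with
\[
\sup_Q|f-P_Q|^2\le C\ell^{2m_0-d}|f|_{H^{m_0}(Q)}^2 .
\]
Each cube contains at most $Cn\ell^d$ sites, and the squared seminorms sum to at most $C\|f\|_{H^{m_0}(\Omega)}^2$. The squared bias is thus at most $C\ell^{2m_0}$ on the unit ball. Both contributions are $O(n^{-2m_0/(2m_0+d)})$, and a sufficiently small $\lambda_n>0$ preserves this bound. \qed

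\end{document}
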